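\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\lten}{\otimes^{L}}

\begin{document}

\title[Cluster tilting objects by two truncations]{A short proof of the existence of \\ cluster tilting objects in generalized \\ higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Amiot and Guo on homologically
smooth $(m+2)$-Calabi-Yau dg algebras $A$ whose homology vanishes in
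positive degrees and is finite-dimensional in degree $0$: the
generalized $m$-cluster category of $A$ is Hom-finite and
$(m+1)$-Calabi-Yau, and the image of $A$ is an $m$-cluster tilting
object with endomorphism algebra $H^0A$. The proof consists of one
five-term exact sequence and two truncations, first of a dg module and
then of its $A$-dual. The description of the category by a fundamental
domain follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Cluster categories \cite{BMRRT06} are $2$-Calabi-Yau triangulated
categories whose cluster tilting objects model the clusters of acyclic
cluster algebras. They were defined as orbit categories of derived
categories of hereditary algebras, and so were their
$(m+1)$-Calabi-Yau analogues, the $m$-cluster categories \cite{Ke05}
\cite{Th07}. To go beyond the hereditary case, Claire Amiot
\cite{Am09} (for $m=1$) and Lingyan Guo \cite{Gu11} (for all
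$m\geq 1$) considered the quotient $\cC_A=\per A/\cD^b(A)$, where $A$
is a dg algebra such that
\begin{itemize}
\item[1)] $A$ is homologically smooth and bimodule $(m+2)$-Calabi-Yau;
\item[2)] $H^pA=0$ for $p>0$, and $H^0A$ is finite-dimensional.
\end{itemize}
Their theorem says that $\cC_A$ is Hom-finite and $(m+1)$-Calabi-Yau,
and that $A$ becomes an $m$-cluster tilting object with endomorphism
algebra $H^0A$. They obtain the Calabi-Yau property from Amiot's
bilinear form on a Verdier quotient. For the cluster tilting property,
they build a fundamental domain in $\per A$ by means of towers of
triangles; this occupies Lemmas 2.8--2.14 and Proposition 2.15 of
\cite{Gu11}.

The theorem has since been reproved for abstract Calabi-Yau triples,
where the Hom-finiteness of the ambient category is an axiom. Iyama and
Yang \cite[Theorem 5.8]{IY18} simplified the proof using their theorem
on left and right $t$-structures adjacent to a silting subcategory
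\cite[Theorem 4.10]{IY18}, see also \cite{IY20}. Fedele \cite{Fe21}
computed the morphisms of the quotient by limits and colimits, and
deduced the cluster tilting property from a Gap Theorem on the
splitting of truncation triangles. Both proofs use the co-$t$-structure
of the silting subcategory.

The aim of this article is to prove the theorem, in the full generality
of \cite{Gu11}, without the bilinear form, towers of triangles,
co-$t$-structures, the theorem on adjacent $t$-structures or the Gap
Theorem. We use instead the duality $X^*=\RHom_A(X,A)$, which is
available for dg algebras but is not part of an abstract triple. There
are two points.
\begin{itemize}
\item[i)] For arbitrary perfect $X$ and $Y$, a five-term exact sequence
compares the morphisms from $X$ to $Y$ in $\per A$ and in $\cC_A$. It
gives all assertions except the maximality of $A$.
\item[ii)] Each perfect $X$ is isomorphic in $\cC_A$ to
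$L=(\tau_{\leq m}((\tau_{\leq 0}X)^*))^*$. The homology of $L$ lies in
degrees $\leq 0$, and that of $L^*$ in degrees $\leq m$.
\end{itemize}
By i), the extension groups from $A$ to $L$ in $\cC_A$ of degrees
$1,\ldots,m$ are dual to $H^mL^*,\ldots,H^1L^*$. If they vanish, then
neither $L$ nor $L^*$ has homology in positive degrees, and so $L$ is a
summand of a free module. This is the pattern of Horrocks' splitting
criterion for vector bundles \cite{Ho64}.

The ingredients have predecessors, and our contribution is to show that
so little suffices. Lemma \ref{keller} is due to Keller \cite{Ke08},
and the induction in Lemma \ref{finite} follows Kalck and Yang
\cite[Proposition 2.5]{KY16}. The closest earlier work is \cite{Fe21}:
the colimit formula \eqref{colim} is part of Theorem A there, and our
proof of the Calabi-Yau property is a condensed form of Fedele's limit
argument. For objects of the fundamental domain, exact sequences like
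the one in i) appear in \cite[Section 2]{Am09} and \cite{Gu12}.
Truncating on both sides of a duality is a device from Orlov's work on
graded Gorenstein rings \cite{Or09}, cf.~\cite[Section 2.2]{IY20}, and
Tomonaga \cite{To26} recently used the standard $t$-structure and the
same duality to obtain fundamental domains for $d$-stable dg
categories. Apart from standard facts on derived categories, we prove
everything that we use.

Section 2 contains the whole proof. In section 3, we recover the
fundamental domain and work out the two truncations in an example.

\vspace{.3cm}
\section{Higher cluster tilting objects via two truncations}

Fix a field $k$, an integer $m\geq 1$ and a dg $k$-algebra $A$. Put
$D=\Hom_k(-,k)$ and $A^e=A^{op}\otimes_kA$. Let $\cD=\cD(A)$ be the
derived category of right dg $A$-modules. Its thick subcategory
generated by $A$ is denoted by $\per A$, and its subcategory of dg
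modules with finite-dimensional total homology by $\cD^b(A)$. An
unadorned $\Hom$ is taken in $\cD$. We assume the following conditions
($\star$):
\begin{itemize}
\item[a)] the bimodule $A$ lies in $\per(A^e)$;
\item[b)] $H^pA=0$ for all $p>0$;
\item[c)] $\dim_k H^0A<\infty$;
\item[d)] $\RHom_{A^e}(A,A^e)\simeq A[-m-2]$ in $\cD(A^e)$.
\end{itemize}
These conditions are left-right symmetric, so every statement below
also applies to $A^{op}$.

\begin{lem}[{\cite[Lemma 4.1]{Ke08}}]\label{keller}
We have $\cD^b(A)\subset\per A$. For $N\in\cD^b(A)$ and $Y\in\per A$,
there is a bifunctorial isomorphism
$$\Hom(N,Y)\simeq D\Hom(Y,N[m+2]).$$
\end{lem}

\begin{proof}
We recall the argument. By a), the object $N\simeq N\lten_AA$ lies in
the thick subcategory generated by $N\otimes_kA$, which is isomorphic
to a finite sum of shifts of $A$. So $N$ is perfect. Next, the bimodule
$\Hom_k(N,Y)$ is quasi-isomorphic to $Y\otimes_kDN$, so that a) and d)
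give
\begin{align*}
\RHom_A(N,Y)&\simeq\RHom_{A^e}(A,Y\otimes_kDN)\\
&\simeq (Y\otimes_kDN)\lten_{A^e}A[-m-2]\simeq Y\lten_ADN[-m-2].
\end{align*}
The $k$-dual of the last complex is $\RHom_A(Y,N[m+2])$. Hence
$D\Hom(N,Y)\simeq\Hom(Y,N[m+2])$. This space is finite-dimensional
since $Y$ is perfect, and we may dualize.
\end{proof}

Let $\pi:\per A\to\cC=\per A/\cD^b(A)$ be the quotient functor. We
write $\Hom_\cC(X,Y)$ for $\Hom_\cC(\pi X,\pi Y)$. The main theorem is
the following.

\begin{thm}[{\cite[Theorem 2.2]{Gu11}}]\label{main}
Suppose that $A$ satisfies {\rm ($\star$)}, and put $T=\pi A$.
\begin{itemize}
\item[1)] The category $\cC$ is {\rm Hom}-finite. It is
$(m+1)$-Calabi-Yau, i.e.~there is a bifunctorial isomorphism
$$D\Hom_\cC(X,Y)\simeq\Hom_\cC(Y,X[m+1]),\qquad X,Y\in\cC.$$
\item[2)] The object $T$ is $m$-cluster tilting: an object $Z$ of $\cC$
satisfies $\Hom_\cC(T,Z[r])=0$ for $r=1,\ldots,m$ if and only if
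$Z\in\add T$.
\item[3)] The algebra $\Hom_\cC(T,T)$ is isomorphic to $H^0A$.
\end{itemize}
\end{thm}

For a complex $X$, let $\tau_{\leq n}X$ be the subcomplex
$\cdots\to X^{n-1}\to\ker d^n\to 0$, and let
$\tau_{>n}X=X/\tau_{\leq n}X$. By b), we may replace $A$ by the
quasi-isomorphic dg algebra $\tau_{\leq0}A$. Then the truncations of a
dg module are dg modules, and they give triangles
$$\tau_{\leq n}X\longrightarrow X\longrightarrow\tau_{>n}X
\longrightarrow(\tau_{\leq n}X)[1]$$
which are functorial in $X\in\cD$ and compatible with the inclusions
$\tau_{\leq n-1}X\subset\tau_{\leq n}X$. For left as well as right
modules, $\cD^{\leq n}$ (resp.~$\cD^{>n}$) consists of those whose
homology lies in degrees $\leq n$ (resp.~$>n$). We use two standard
facts, cf.~\cite{Ke94}.
\begin{itemize}
\item[(F1)] An object $X$ of $\cD^{\leq a}$ has a semi-free resolution
concentrated in degrees $\leq a$. Consequently $\Hom(X,\cD^{>a})=0$,
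and $X\lten_AZ$ has homology in degrees $\leq a+b$ for each left module
$Z\in\cD^{\leq b}$.
\item[(F2)] The functors $X\mapsto X^*=\RHom(X,A)$, taken over $A$ and
over $A^{op}$, are quasi-inverse exact dualities between $\per A$ and
$\per A^{op}$. For $X\in\per A$ and $Y\in\cD$, we have
$\Hom(X,Y)\simeq H^0(Y\lten_AX^*)$. In particular,
$\Hom(X,A[j])\simeq H^jX^*$.
\end{itemize}
Together, they show that for a perfect $X$,
\begin{equation}\label{vanish}
X^*\in\cD^{\leq b}\quad\Longrightarrow\quad\Hom(X,\cD^{\leq -b-1})=0.
\end{equation}
Such an integer $b$ always exists, because by condition b) the homology
of a perfect module is bounded above.

\begin{lem}\label{finite}
For $X\in\per A$ and $n\in\mathbb{Z}$, we have $\tau_{>n}X\in\cD^b(A)$
and $\tau_{\leq n}X\in\per A$. The category $\per A$ is
{\rm Hom}-finite.
\end{lem}

\begin{proof}
We use descending induction on $n$, starting from $\tau_{>n}X\simeq 0$
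for $n\gg0$. If $\tau_{>n}X$ lies in $\cD^b(A)$, then
$X'=\tau_{\leq n}X$ is perfect by Lemma \ref{keller}. By (F1), the
complex $X'\lten_A\tau_{\leq-1}A$ has no homology in degree $n$. So
$H^nX=H^nX'$ embeds into $H^n(X'\lten_A\tau_{>-1}A)$. The latter is
finite-dimensional, since $X'$ is perfect and the total homology of
$\tau_{>-1}A$ is $H^0A$. Thus $\tau_{>n-1}X$ lies in $\cD^b(A)$.

In particular, the spaces $\Hom(A,X[i])=H^iX$ are all
finite-dimensional. As $A$ generates $\per A$, the last assertion
follows.
\end{proof}

\begin{prop}\label{sequence}
For $X,Y\in\per A$, there is an exact sequence
\begin{multline*}
D\Hom(Y,X[m+2])\longrightarrow\Hom(X,Y)
\stackrel{\pi}{\longrightarrow}\Hom_\cC(X,Y)\\
\stackrel{\partial}{\longrightarrow}D\Hom(Y,X[m+1])
\longrightarrow\Hom(X[-1],Y),
\end{multline*}
which is functorial with respect to the morphisms of $\per A$ in both
variables.
\end{prop}

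\begin{proof}
Put $X_p=\tau_{\leq-p}X$ and $N_p=\tau_{>-p}X$. By Lemma \ref{finite},
the inclusion $i_p:X_p\to X$ becomes invertible in $\cC$.

\smallskip

Step 1. {\it The maps $f\mapsto\pi(f)\pi(i_p)^{-1}$ give a bifunctorial
isomorphism}
\begin{equation}\label{colim}
\varinjlim_p\Hom(X_p,Y)\simeq\Hom_\cC(X,Y).
\end{equation}
A morphism of $\cC$ is a fraction $\pi(g)\pi(s)^{-1}$, where the cone
$N$ of $s:X'\to X$ lies in $\cD^b(A)$. For $p\gg0$, we have
$\Hom(X_p,N)=0$ by (F1). Then $i_p=st$ for some $t$, and the fraction
equals $\pi(gt)\pi(i_p)^{-1}$. This proves surjectivity. If
$f:X_p\to Y$ satisfies $\pi(f)=0$, then $f$ factors through an object
of $\cD^b(A)$, so its restriction to $X_q$ vanishes for $q\gg0$. This
proves injectivity.

\smallskip

Step 2. {\it Passage to the limit.} The truncation triangles of $X$
give a direct system, indexed by $p$, of exact sequences
\begin{multline*}
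\Hom(N_p,Y)\longrightarrow\Hom(X,Y)\longrightarrow\Hom(X_p,Y)\\
\longrightarrow\Hom(N_p[-1],Y)\longrightarrow\Hom(X[-1],Y).
\end{multline*}
For $j=0,1$, Lemma \ref{keller} and the projections $X\to N_p$ give
maps
$$\Hom(N_p[-j],Y)\simeq D\Hom(Y,N_p[m+2-j])\longrightarrow
D\Hom(Y,X[m+2-j]),$$
which are compatible with the transition maps. They are bijective for
$p\gg0$, because then $\Hom(Y,X_p[l])=0$ for all $l\geq 0$ by
\eqref{vanish}. The direct limit of our system is therefore the
required sequence. All maps used are functorial in $X$ and $Y$.
\end{proof}

\begin{prop}\label{CY}
The category $\cC$ is {\rm Hom}-finite and $(m+1)$-Calabi-Yau.
\end{prop}

\begin{proof}
In Proposition \ref{sequence}, the two neighbours of $\Hom_\cC(X,Y)$
are finite-dimensional by Lemma \ref{finite}. So $\cC$ is Hom-finite.

Put $Y_n=\tau_{\leq-n}Y$. Since $\partial$ is functorial, the maps
$$\Hom_\cC(X,Y)\simeq\Hom_\cC(X,Y_n)
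\stackrel{\partial}{\longrightarrow}D\Hom(Y_n,X[m+1])$$
are compatible as $n$ varies. They are bijective for $n\gg0$, because
then $\Hom(X,Y_n)$ and $\Hom(X[-1],Y_n)$ vanish by \eqref{vanish}.
Using \eqref{colim}, we get
\begin{align*}
\Hom_\cC(X,Y)&\simeq\varprojlim_nD\Hom(Y_n,X[m+1])\\
&=D\varinjlim_n\Hom(Y_n,X[m+1])\simeq D\Hom_\cC(Y,X[m+1]).
\end{align*}
This isomorphism is functorial with respect to the morphisms of
$\per A$, hence also with respect to fractions of such morphisms. It
remains to apply $D$.
\end{proof}

\begin{lem}\label{twice}
Every object of $\cC$ is isomorphic to $\pi L$ for some $L\in\per A$
with $L\in\cD^{\leq0}$ and $L^*\in\cD^{\leq m}$.
\end{lem}

\begin{proof}
By Lemma \ref{finite}, the object is isomorphic to $\pi X$ for a
perfect $X\in\cD^{\leq0}$. By the same lemma for $A^{op}$, the left
module $\tau_{\leq m}(X^*)$ is perfect and $N=\tau_{>m}(X^*)$ lies in
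$\cD^b(A^{op})$. Put $L=(\tau_{\leq m}(X^*))^*$, so that
$L^*\in\cD^{\leq m}$. The dual of the truncation triangle of $X^*$ is a
triangle
$$N^*\longrightarrow X\longrightarrow L\longrightarrow N^*[1].$$
Lemma \ref{keller} for $A^{op}$ gives
$$H^i(N^*)=\Hom_{\cD(A^{op})}(N,A[i])\simeq DH^{m+2-i}N.$$
Hence $N^*$ lies in $\cD^b(A)$, and $\pi X\simeq\pi L$. Moreover,
$H^i(N^*)$ vanishes for $i\geq2$, since $N\in\cD^{>m}$. Thus $X$ and
$N^*[1]$ both lie in $\cD^{\leq0}$, and so does $L$.
\end{proof}

\begin{proof}[\bf Proof of the main theorem \ref{main}]
Part 1) is Proposition \ref{CY}. For the pair $(A,A[r])$, Proposition
\ref{sequence} reads
$$DH^{m+2-r}A\longrightarrow H^rA\stackrel{\pi}{\longrightarrow}
\Hom_\cC(T,T[r])\longrightarrow DH^{m+1-r}A.$$
For $r\leq m$, the outer terms vanish and $\pi$ is bijective. The case
$r=0$ is part 3). The cases $r=1,\ldots,m$ give $\Hom_\cC(T,T[r])=0$,
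which is the `if' statement in part 2).

Conversely, suppose that $\Hom_\cC(T,Z[r])=0$ for $r=1,\ldots,m$. We
may assume that $Z=\pi L$ with $L$ as in Lemma \ref{twice}. For the
pair $(A,L[r])$, Proposition \ref{sequence} reads
$$H^rL\longrightarrow\Hom_\cC(T,Z[r])\longrightarrow DH^{m+1-r}(L^*)
\longrightarrow H^{r+1}L.$$
For $r\geq1$, the outer terms vanish. So $H^j(L^*)=0$ for
$j=1,\ldots,m$, and therefore $L^*\in\cD^{\leq0}$. Since $H^0L$ is
finite-dimensional, there is a morphism $u:A^{\oplus s}\to L$ which is
surjective on $H^0$. Its cone $K$ lies in $\cD^{\leq-1}$, so
$\Hom(L,K)=0$ by \eqref{vanish}. Hence $u$ has a section, and $Z$ is a
direct summand of $T^{\oplus s}$.
\end{proof}

\vspace{.3cm}
\section{The fundamental domain}

In \cite{Gu11}, the fundamental domain is the full subcategory
$$\cF=\cD^{\leq0}\cap{}^{\perp}\cD^{\leq-m-1}\cap\per A.$$
The central statement of that paper about $\cF$ is contained in what we
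have already proved.

\begin{cor}[{\cite[Proposition 2.15]{Gu11}}]\label{domain}
The restriction of $\pi$ to $\cF$ is an equivalence of $k$-linear
categories $\cF\to\cC$.
\end{cor}

\begin{proof}
For $X,Y\in\cF$, the spaces $\Hom(Y,X[m+1])$ and $\Hom(Y,X[m+2])$
vanish. So the restriction is fully faithful by Proposition
\ref{sequence}. It is dense, since the object $L$ of Lemma \ref{twice}
lies in $\cF$ by \eqref{vanish}.
\end{proof}

The proof of Lemma \ref{twice} also gives a formula for the inverse on
objects: the representative of $\pi X$ in $\cF$ is
$$\bigl(\tau_{\leq m}\bigl((\tau_{\leq0}X)^*\bigr)\bigr)^*.$$

\begin{example}
Let $A=k[t]$, with $t$ of degree $-m-1$ and zero differential. This is
the Ginzburg dg algebra of dimension $m+2$ of the quiver with one
vertex and no arrows, and it satisfies ($\star$) by \cite{Ke11}. Take
$X=A[m+1]$. The first truncation does not change $X$. Since
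$\tau_{\leq-1}A=tA\simeq A[m+1]$, the second one gives
$$\tau_{\leq m}(X^*)\simeq(\tau_{\leq-1}A)[-m-1]\simeq A.$$
Thus $T[m+1]\simeq T$, as expected in the $m$-cluster category of type
$A_1$.
\end{example}

\end{document}
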